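\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ig}{\mathcal{G}^{\times}}
\newcommand{\dsource}{D_{\mathrm{src}}}
\newcommand{\vd}{\mathrm{Vor}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Single-Source Shortest Paths in Disk Graphs\\ with One Intersection Query per Disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a shortest-path tree in a disk graph can be computed deterministically in $O(n\log n)$ time. The algorithm is a breadth-first search on a sparse subgraph, in which a single query fixes the level of a disk when the disk is first seen. We also give a short proof of the $O(n\log^2 n)$ bound for fat triangles.
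\end{abstract}

\section{Introduction}
\label{sec:intro}
The \emph{intersection graph} $\ig[\D]$ of a set $\D$ of $n$ objects in the plane has a node for each object and an edge for each intersecting pair. When the objects are disks, it is called a \emph{disk graph}. The single-source shortest-path (SSSP) problem asks for a tree that connects a given source to every reachable node by a path with the fewest edges. Since $\ig[\D]$ can have quadratically many edges, a fast algorithm has to find this tree without looking at most of them.

Cabello and Jej\v{c}i\v{c}~\cite{CJ} solved the problem for unit disks in $O(n\log n)$ time, which is optimal in the algebraic decision-tree model. For disks of arbitrary radii, Klost~\cite{Klost} obtained $O(n\log^2 n)$, and the optimal bound was then reached in two independent papers. De~Berg and Cabello~\cite{BC} contract cliques that they find with shifted quadtrees and skip quadtrees. They also obtain $O(n\log^2 n)$ for fat triangles. Brewer and Wang~\cite{BW} extend the method of Cabello and Jej\v{c}i\v{c} by searching the dual of an additively weighted Voronoi diagram; theirs is the simplest proof we know of. More recently, de~Berg, Jansen, and Lamme~\cite{BJL} gave a randomized near-linear algorithm for all objects of near-linear union complexity.

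All these algorithms generate \emph{candidates} for the next level of the tree and test them against the current level. A rejected candidate may come back later. The work in the proofs is to show that the candidates include the entire next level and that there are not too many of them.

\paragraph{Our results.}
We reprove the $O(n\log n)$ bound for disks with a search that never rejects anything. It moves only along edges of $\ig[\D]$, so a disk first seen from level~$\ell$ has level $\ell$ or $\ell+1$. One query decides which, and the disk is never tested again. It then remains only to show that every disk is seen in time, and for this it suffices that the disks through any one point are connected in the graph being searched. That property takes one application of the triangle inequality.

We use the same Voronoi diagrams as Brewer and Wang. What we save is their main lemma, which constructs a path whose interior lies in exactly one prescribed level, together with its general-position assumption and the separate treatment of nested disks. A detailed comparison ends Section~\ref{sec:disks}.

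Sections~\ref{sec:framework} and~\ref{sec:disks} contain the complete proof for disks. Section~\ref{sec:fat}, which is independent of them, reproves the bound for fat triangles using only orthogonal range searching and planar convex hulls.

\paragraph{On the model of computation.}
All algorithms are deterministic and run on a real RAM; the extra operation that~\cite{BC} needs for quadtrees is not used. Objects are closed, and they may touch, contain one another, or coincide. We assume $n\geq 2$.

\section{The framework}
\label{sec:framework}
Let $\dsource\in\D$ be the source, and let $\dist[D]$ be the distance from $\dsource$ to $D$ in $\ig[\D]$. We need two ingredients.
\begin{itemize}
\item A \emph{support} for $\D$ is a graph $\cH$ on $\D$ such that any two objects containing a point~$p$ are joined in $\cH$ by a path all of whose objects contain~$p$.
\item An \emph{intersection query} on a set $R\subseteq\D$ receives an object and returns a member of $R$ that intersects it, or reports that there is none.
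\end{itemize}
The algorithm below is breadth-first search on a support, except that Step~\ref{step:query} may move a newly seen object up by one level. We call iteration $\ell$ of the outer loop \emph{round}~$\ell$.

\begin{algorithm}[H]
\caption{\emph{SSSP-on-a-Support}$(\D,\dsource,\cH)$}
\label{alg}
\begin{algorithmic}[1]
\State Delete from $\cH$ every edge between two disjoint objects \label{step:prune}
\State Create empty lists $L_{-1},L_0,\ldots,L_n$; mark $\dsource$ and append it to $L_0$
\For{$\ell=0,\ldots,n-1$}
  \State Preprocess $L_{\ell-1}$ for intersection queries
  \For{each $D\in L_\ell$, including those appended during this loop} \Comment{\emph{scan} $D$}
    \For{each unmarked neighbor $D'$ of $D$ in $\cH$}
      \State Mark $D'$
      \If{$D'$ intersects some $W\in L_{\ell-1}$} \label{step:query}
        \State Append $D'$ to $L_{\ell}$, with parent $W$
      \Else
        \State Append $D'$ to $L_{\ell+1}$, with parent $D$
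      \EndIf
    \EndFor
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:framework}
Let $\D$ be a set of $n$ objects, any two of which can be tested for intersection in $O(1)$ time. Suppose that
\begin{enumerate}[(i)]
\item we are given a support $\cH$ for $\D$ with $m$ edges, and
\item any non-empty $R\subseteq\D$ can be preprocessed in $O(|R|\log n)$ time so that intersection queries on $R$ take $O(\log n)$ time.
\end{enumerate}
Then Algorithm~\ref{alg} computes a shortest-path tree of $\ig[\D]$ from $\dsource$ in $O(m+n\log n)$ time.
\end{theorem}
\begin{proof}
Each object enters at most one list, is queried at most once, and is scanned at most once. This gives the time bound.

Objects with a common point intersect, so $\cH$ is still a support after Step~\ref{step:prune}. We show by induction that the following holds after round~$\ell$.
\begin{enumerate}[(a)]
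\item Every marked object $D$ lies in $L_{\dist[D]}$. If $D\neq\dsource$, then its parent intersects it and has distance $\dist[D]-1$.
\item Every object of distance at most $\ell$ is marked.
\end{enumerate}
Both statements hold initially, with $\ell=-1$. If they hold after round $\ell-1$, then $L_{\ell-1}$ consists of exactly the objects of distance $\ell-1$, and all unmarked objects have distance at least~$\ell$.

For (a), suppose $D'$ is marked while $D\in L_\ell$ is scanned, and (a) has held so far. By Step~\ref{step:prune}, $D'$ intersects $D$, so $\dist[D']\in\{\ell,\ell+1\}$. As $D'$ is not the source, its distance is $\ell$ iff it intersects a member of $L_{\ell-1}$. Thus $D'$ receives the correct list and a correct parent.

For (b), let $\dist[D]=\ell\geq 1$. Then $D$ shares a point $p$ with some $W\in L_{\ell-1}$, and $\cH$ has a path from $W$ to $D$ whose objects all contain~$p$. These objects intersect $W$, so they have distance at most~$\ell$. By (a), any of them that is marked at the end of round $\ell$ lies in one of $L_0,\ldots,L_\ell$. It has therefore been scanned, and its successor on the path is marked too. Since $W$ is marked, so is~$D$.

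After round $n-1$, the marked objects are thus exactly the reachable ones, and their parents form a shortest-path tree.
\end{proof}

\section{The algorithm for disks}
\label{sec:disks}
For a disk $D$ with center $c_D$ and radius $r_D$, put $d_D(x):=|xc_D|-r_D$. Then $D$ contains a point $p$ iff $d_D(p)\leq 0$, and $D$ intersects a disk $Q$ iff $d_D(c_Q)\leq r_Q$. A disk of a set $R$ is \emph{nearest} to $x$ if it minimizes $d_D(x)$ over $D\in R$. Our only tool is the additively weighted Voronoi diagram~\cite{Fortune} with point location~\cite{EGS}, on which both~\cite{BC} and~\cite{BW} also rely.

\begin{fact}[\cite{Fortune,EGS}]\label{fact:vor}
For a non-empty set $R$ of at most $n$ disks, one can compute in $O(|R|\log n)$ time a subdivision $\vd(R)$ of the plane with $O(|R|)$ vertices, edges, and faces, where each face is labeled with a disk of $R$ that is nearest to all points in the closure of the face. Within the same time one can build a structure that, given a point $x$, finds in $O(\log n)$ time a face whose closure contains~$x$.
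\end{fact}

We write $N_R(x)$ for the label of the face found for~$x$. A disk need not be the label of any face.

\paragraph{Constructing the support.}
Let $\cH$ be the graph on $\D$ in which we join the labels of any two faces of $\vd(\D)$ that share an edge, and join each disk $D$ to $N_\D(c_D)$. Loops and parallel edges are harmless. By Fact~\ref{fact:vor}, $\cH$ has $O(n)$ edges and can be computed in $O(n\log n)$ time.

\begin{lemma}\label{lem:support}
The graph $\cH$ is a support for $\D$.
\end{lemma}
\begin{proof}
Fix a point $p$. It suffices to join every disk $D\ni p$ to $N_\D(p)$ by a path of disks containing~$p$. Let $s$ be the segment from $c_D$ to $p$, and let $F$ be the set of faces of $\vd(\D)$ whose closure meets~$s$. If such a face has label $D'$ and its closure meets $s$ in~$x$, then
\[
d_{D'}(p)\;\leq\; d_{D'}(x)+|xp|\;\leq\; d_{D}(x)+|xp|\;=\;d_D(p)\;\leq\;0 .
\]
So the labels of all faces in $F$ contain~$p$. A sufficiently thin open neighborhood of $s$ meets exactly the faces in $F$, and it stays connected when the finitely many vertices are removed. Hence we can go from any face of $F$ to any other by crossing edges between faces of~$F$. This gives a path in $\cH$ from $N_\D(c_D)$ to $N_\D(p)$ whose disks contain $p$, and $D$ is joined to its first disk.
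\end{proof}

\paragraph{Putting it all together.}
A disk $Q$ intersects a member of $R$ iff $\min_{D\in R}d_D(c_Q)\leq r_Q$, that is, iff it intersects $N_R(c_Q)$. Thus Fact~\ref{fact:vor} provides condition~(ii) of Theorem~\ref{thm:framework}, while Lemma~\ref{lem:support} provides condition~(i) with $m=O(n)$. This proves the main result of~\cite{BC,BW}.

\begin{theorem}\label{thm:disks}
Given a set $\D$ of $n$ disks in the plane and a source $\dsource\in\D$, a shortest-path tree of $\ig[\D]$ from $\dsource$ can be computed deterministically in $O(n\log n)$ time.
\end{theorem}

\noindent\emph{Remark: relation to the proof of Brewer and Wang.}
The plan of exploring the Voronoi dual while querying the diagram of the previous level is due to Cabello and Jej\v{c}i\v{c}~\cite{CJ} and, for arbitrary radii, to Brewer and Wang~\cite{BW}. The latter also introduce the edges to $N_\D(c_D)$, for nested disks. The inequality in Lemma~\ref{lem:support} is of a kind found in~\cite{BW} and earlier in the work of Gibson and Pirwani~\cite{GP}. Supports are a standard notion for geometric hypergraphs; see Raman and Ray~\cite{RR}. Chan and Skrepetos~\cite{CS} used static queries to turn nearly correct distances, inherited from a neighboring source, into exact ones.

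Our contribution is the search rule of Algorithm~\ref{alg} and the argument it permits. To compute level $\ell$, the search in~\cite{BW} starts afresh from level $\ell-1$ and advances only through candidates that it accepts. Its proof therefore provides, for each disk of level $\ell$, a dual path from level $\ell-1$ whose interior lies \emph{exactly} in level~$\ell$. This is done by starting the path at a nearest disk of level $\ell-1$ and bounding the levels along it from both sides. The lower bound uses a strict triangle inequality, and hence the assumption that no three centers are collinear. The lemma also excludes nested disks, whose verification is left to the reader. In Theorem~\ref{thm:framework} any path through levels \emph{at most} $\ell$ will do, and any intersecting disk $W$ gives one. The extremal choice, the lower bound, and both assumptions disappear, and the geometric lemma no longer mentions the source or the levels.

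\section{Extension to fat triangles}
\label{sec:fat}
Now let $\D$ be a set of \emph{fat triangles}: all angles are at least a fixed constant $\alpha>0$. De~Berg and Cabello~\cite{BC} combine their clique-based contraction with three query structures. We keep their canonical chords and their way of cutting a triangle into four pieces. The rest is replaced by the observation that a range tree already groups the triangles into sets of constant diameter in $\ig[\D]$.

Fix $O(1)$ \emph{canonical} directions such that consecutive ones are less than $\alpha$ apart. From each vertex of each triangle, draw one \emph{chord}: a segment of canonical direction that ends in the relative interior of the opposite side. The six endpoints of the chords of a triangle are its \emph{anchors}. The next lemma is a variant of an observation in~\cite{BC}.

\begin{lemma}\label{lem:chords}
If triangles $\Delta,\Delta'\in\D$ intersect, then an anchor of one lies in the other, or a chord of $\Delta$ intersects a non-parallel chord of~$\Delta'$.
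\end{lemma}
\begin{proof}
Suppose a segment meets a triangle, avoids its vertices, and has both endpoints outside it. Then its line meets the triangle only within the segment, and strictly separates some vertex from the opposite side. So the segment crosses the chord from that vertex.

Assume that no anchor of either triangle lies in the other. Then some side of $\Delta'$ meets~$\Delta$, and by the above it crosses a chord $s$ of~$\Delta$. The same argument, applied to $s$ and $\Delta'$, shows that $s$ crosses a chord of~$\Delta'$.
\end{proof}

We use two-level range trees and segment trees in the following form.

\begin{fact}[{\cite[Chapters 5 and 10]{book}}]\label{fact:range}
For $n$ points (respectively, horizontal segments), one can construct in $O(n\log^2 n)$ time a family of subsets of total size $O(n\log^2 n)$ with the following property. Given an axis-parallel quadrant (respectively, a vertical segment), one can select in $O(\log^2 n)$ time $O(\log^2 n)$ of the subsets whose union consists of exactly the input objects that meet it.
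\end{fact}

\paragraph{Covering the edges by blocks.}
A \emph{block} is an implicitly stored bipartite graph. Each of its nodes is a subset of a triangle of $\D$, called the \emph{owner} of the node, and adjacent nodes intersect. The \emph{size} of a block is its number of nodes. Blocks play the role of the bicliques in the breadth-first search of Feder and Motwani~\cite{FM}.

\begin{lemma}\label{lem:blocks}
In $O(n\log^2 n)$ time we can construct blocks of total size $O(n\log^2 n)$ such that
\begin{enumerate}[(i)]
\item any two intersecting triangles own adjacent nodes in some block;
\item any two owners of nodes in the same block have distance at most $3$ in $\ig[\D]$;
\item given a set $X$ of nodes of a block, we can report all nodes that have a neighbor in $X$, each with one such neighbor, in time linear in the size of the block.
\end{enumerate}
\end{lemma}
\begin{proof}
We obtain (i) by covering the two cases of Lemma~\ref{lem:chords}.

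\emph{Crossing chords.} For each pair of non-parallel canonical directions, apply an affine map that makes them horizontal and vertical. Apply Fact~\ref{fact:range} to the horizontal chords and query with each vertical chord. Every subset that is selected at least once forms a complete bipartite block with the chords that select it. Properties (ii) and (iii) are immediate.

\emph{Anchors in triangles.} Cut each triangle along one chord, and cut each of the two halves along the chord from its remaining original vertex. Each of the four \emph{pieces} has two sides of canonical direction. Group the pieces into $O(1)$ classes by the directions in which these two sides leave their common vertex. After an affine map, every piece $t$ of a given class has the form
\[
t=\{(x,y): x\geq a_t,\ y\geq b_t,\ y\leq h_t(x)\},
\]
where $h_t$ is a decreasing linear function. Apply Fact~\ref{fact:range} to all anchors and query with the quadrant $[a_t,\infty)\times[b_t,\infty)$ of each piece $t$ in the class. Each subset $P$ forms a block with the set $T$ of pieces that select it, where $q\in P$ is adjacent to $t\in T$ iff $q\in t$. As $P$ lies in the quadrant of $t$, this holds iff $q$ is on or below the line $y=h_t(x)$. We store $P$ sorted by $x$-coordinate and $T$ sorted by slope. For this it suffices to sort once per class and then distribute anchors and pieces over the blocks in that order.

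For (iii), compute the upper envelope of the lines of $X\cap T$ and traverse it from left to right together with~$P$. This finds the highest of these lines at each anchor. Dually, compute the lower convex hull of $X\cap P$ and traverse it together with~$T$. This finds, for each line, the anchor of $X\cap P$ that is lowest relative to it. Since the input is sorted, both steps take linear time.

For (ii), first delete the isolated nodes of the block, which we find by applying (iii) with $X=P\cup T$. Let $z$ be the lower-left corner of the bounding box of~$P$. Every remaining piece $t$ contains~$z$. Indeed, $z$ lies in the quadrant of $t$ because $P$ does, and for an anchor $q\in P\cap t$ we have $z_y\leq q_y\leq h_t(q_x)\leq h_t(z_x)$. So the owners of the remaining pieces form a clique. Every remaining anchor lies in one of these pieces, and (ii) follows.

The bounds on time and size follow from Fact~\ref{fact:range}, which was applied $O(1)$ times.
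\end{proof}

\begin{theorem}\label{thm:fat}
Given a set $\D$ of $n$ fat triangles in the plane and a source in $\D$, a shortest-path tree of $\ig[\D]$ from that source can be computed deterministically in $O(n\log^2 n)$ time.
\end{theorem}
\begin{proof}
Construct the blocks of Lemma~\ref{lem:blocks}, and store with each triangle the nodes it owns. Suppose the levels $L_0,\ldots,L_\ell$ are known. Visit, once each, the blocks in which a triangle of $L_\ell$ owns a node, and apply (iii) to the set $X$ of all such nodes in the block. By (i), the owners of reported nodes that have no level yet form exactly $L_{\ell+1}$, and the reported neighbors supply their parents. By (ii), each block is visited for at most four values of~$\ell$. The search therefore takes time linear in $n$ plus the total size of the blocks.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusions}
We have reduced the SSSP problem on disk graphs to one search of a sparse subgraph with one intersection query per disk. Both algorithms also handle several sources: put all of them in~$L_0$.

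Theorem~\ref{thm:framework} uses no property of disks, and its bound stays $O(n\log n)$ for supports with $O(n\log n)$ edges. It would be interesting to know which other objects admit both of its ingredients. In particular, the question of~\cite{BC} whether the bound for fat triangles can be improved is not settled here.

\begin{thebibliography}{99}

\bibitem{BC}
M.~de Berg and S.~Cabello.
An $O(n\log n)$ algorithm for single-source shortest paths in disk graphs.
arXiv:2506.07571, 2025. A version with weaker bounds appears in \emph{Proc.\ 33rd ESA}, LIPIcs 351, 81:1--81:15, 2025.

\bibitem{book}
M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars.
\emph{Computational Geometry: Algorithms and Applications}. Springer, 3rd edition, 2008.

\bibitem{BJL}
M.~de Berg, B.\,M.\,P.~Jansen, and J.\,S.\,K.~Lamme.
Single-source shortest paths and almost exact diameter in pseudodisk graphs.
arXiv:2604.23171, 2026.

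\bibitem{BW}
B.\,W.~Brewer and H.~Wang.
An optimal algorithm for shortest paths in unweighted disk graphs.
In \emph{Proc.\ 33rd ESA}, LIPIcs 351, 31:1--31:8, 2025. arXiv:2507.05569.

\bibitem{CJ}
S.~Cabello and M.~Jej\v{c}i\v{c}.
Shortest paths in intersection graphs of unit disks.
\emph{Comput.\ Geom.}, 48(4):360--367, 2015.

\bibitem{CS}
T.\,M.~Chan and D.~Skrepetos.
All-pairs shortest paths in geometric intersection graphs.
\emph{J.\ Comput.\ Geom.}, 10(1):27--41, 2019.

\bibitem{EGS}
H.~Edelsbrunner, L.\,J.~Guibas, and J.~Stolfi.
Optimal point location in a monotone subdivision.
\emph{SIAM J.\ Comput.}, 15(2):317--340, 1986.

\bibitem{FM}
T.~Feder and R.~Motwani.
Clique partitions, graph compression and speeding-up algorithms.
\emph{J.\ Comput.\ Syst.\ Sci.}, 51(2):261--272, 1995.

\bibitem{Fortune}
S.~Fortune.
A sweepline algorithm for Voronoi diagrams.
\emph{Algorithmica}, 2:153--174, 1987.

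\bibitem{GP}
M.~Gibson and I.\,A.~Pirwani.
Approximation algorithms for dominating set in disk graphs.
arXiv:1004.3320, 2010.

\bibitem{Klost}
K.~Klost.
An algorithmic framework for the single source shortest path problem with applications to disk graphs.
\emph{Comput.\ Geom.}, 111:101979, 2023.

\bibitem{RR}
R.~Raman and S.~Ray.
Constructing planar support for non-piercing regions.
\emph{Discrete Comput.\ Geom.}, 64:1098--1122, 2020.

\end{thebibliography}
\end{document}
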